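\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uinf}{\U_q(\hat{sl}_\infty)}
\newcommand{\Utor}{\U_q(sl_{n+1}^{tor})}
\newcommand{\Oint}{\mathcal{O}_{\mathrm{int}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\bm}{\bar{m}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tpsi}{\tilde{\psi}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

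\title{Folding of integrable modules for $\U_q(\hat{sl}_\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hernandez's positivity conjecture: for every $n\geq 1$, folding the $q$--character of a simple module in the category $\Oint$ of $\Uinf$ gives the $q$--character of an actual representation of the quantum toroidal algebra $\Utor$. We prove the same statement for a larger class of integrable modules, which need not have a highest weight. It contains all the extremal loop weight modules with finite-dimensional $\ell$-weight spaces. In particular Mansuy's theorem on extremal fundamental loop weight modules holds with no condition on the rank or the weight.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The algebra $\Uinf$, introduced in \cite{H11}, is the quantum affinization attached to the Dynkin diagram of type $A_\infty$
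$$\cdots - \circ - \circ - \circ - \circ - \circ - \cdots$$
whose nodes are indexed by $\ZZ$. It is a union of quantum affine algebras of type $A$, and its representations can be studied through them. The quotient of this diagram by the translation $i\mapsto i+n+1$ is the diagram of type $A_n^{(1)}$, with set of nodes $I_n=\ZZ/(n+1)\ZZ$. The corresponding quantum affinization is the quantum toroidal algebra $\Utor$ of \cite{GKV}, whose representations are much less understood.

The two theories are compared by means of $q$--characters \cite{FR}. The projection $i\mapsto\bi$ defines the folding map
$$\phi_n:\ZZ[Y_{i,a}^{\pm1}]_{i\in\ZZ,\,a\in\CC^*}\longrightarrow\ZZ[Y_{\bi,a}^{\pm1}]_{\bi\in I_n,\,a\in\CC^*},\qquad Y_{i,a}\mapsto Y_{\bi,a}.$$
Hernandez showed that it sends $q$--characters of the category $\Oint$ to $q$--characters of virtual representations, and predicted that no signs occur.

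\begin{conjecture}\cite[Conjecture 5.3]{H11}
For $n\geq1$ and $V$ a simple $\Uinf$-module in $\Oint$, there is an actual representation of $\Utor$ with $q$--character $\phi_n(\chi_q(V))$.
\end{conjecture}

The case of Kirillov-Reshetikhin modules is settled in \cite{H11}. Recently Silberberg \cite{S} obtained further cases for $n$ odd by folding cluster algebras; they lie in the subcategory $\mathcal{C}_1$ of Hernandez-Leclerc. Outside the category $\mathcal{O}$, Mansuy \cite{M2} constructed extremal loop weight modules for $\Uinf$. He proved the analogue of the conjecture for the fundamental ones $V(Y_{\ell,a}Y_{0,aq^\ell}^{-1})$ when $n\geq2$ and
\begin{equation}\label{range}
(n\text{ is even and }\ell\leq n+1)\quad\text{or}\quad\Big(n\text{ is odd and }\ell\leq\frac{n+1}{2}\Big),
\end{equation}
see \cite[Theorem 5.3]{M2}. (The conjecture of Hernandez proved in \cite{NW} is a different one, about twisted quantum affine algebras.)

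\medskip

In this article we prove the conjecture, remove the condition (\ref{range}), and show that both facts come from one statement. Call a $\Uinf$-module of type 1 \emph{admissible} if each vector generates a finite-dimensional module under the subalgebra $\hat{\U}_i$ attached to any node $i$, and a trivial one for all but finitely many $i$.

\begin{theorem}
Let $n\geq1$ and let $V$ be a finitely generated admissible $\Uinf$-module. Then $\phi_n(\chi_q(V))$ is well-defined, and it is the $q$--character of an integrable representation of $\Utor$.
\end{theorem}

This is Theorem \ref{main}. It applies to all the simple modules in $\Oint$ (Theorem \ref{thmO}), and to all the extremal loop weight modules which have a $q$--character (Theorem \ref{thmext}).

\medskip

Let us describe the method. We do not compute any character. We introduce an indeterminate $d$, rescale the currents of the node $i$ by $d^i$, and add up the currents in each class $\bi$ as in an infinitely iterated Drinfeld coproduct. The resulting operators on $V\otimes\CC(d)$ satisfy a $d$-deformation of the toroidal relations. They may have poles at $d=1$, so we look for a stable lattice which can be specialized there. For a module in $\Oint$, the lattice generated by the highest weight vector works. In general the difficulty is that a given folded $\ell$-weight is reached by arbitrarily long products of raising and lowering operators, and the orders of the poles could be unbounded. We exclude this by a divisibility property of spectral parameters (Proposition \ref{div}), which we derive from the Serre relations.

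Several ingredients come from earlier work. Our formulae are a loop version of Hayashi's action on the Fock space \cite{Ha}. Deforming the Drinfeld coproduct and then specializing a lattice is Hernandez's construction of the fusion product \cite{H07}. The parameter $d$ is the second parameter of the quantum toroidal algebra, used in \cite{FJMM,VV} to construct Fock and vector representations. A geometric counterpart is the relation between a quiver and its abelian cover in \cite{MO}. The form of Proposition \ref{div} was suggested by the graded Jacobian algebras of \cite{HL}, although they play no role in its proof.

\medskip

Section 2 fixes the notation and introduces admissible modules. Section 3 proves the bound on spectral parameters (Corollary \ref{bound}). In Section 4 we construct the deformed action (Proposition \ref{action}) and the lattice (Proposition \ref{lattice}). In Section 5 we specialize at $d=1$ and deduce the theorems above.

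\section{Background}

\subsection{The algebras}
We fix $q\in\CC^*$, not a root of unity, and $n\geq1$. We write $N=n+1$, and use the standard $q$-integers $[l]_q$ and $q$-binomial coefficients. Let $(C_{ij})_{i,j\in\ZZ}$ be the Cartan matrix of type $A_\infty$. Put $c_{ij}^m=[mC_{ij}]_q$ and
$$f_{ij}(u,w)=q^{C_{ij}}u-w,\qquad g_{ij}(u,w)=u-q^{C_{ij}}w\qquad\text{if }C_{ij}\neq0,$$
with $f_{ij}=g_{ij}=1$ if $C_{ij}=0$. For $\bi,\bj\in I_n$ choose $j\in\bj$ and put
\begin{equation}\label{const}
C_{\bi\bj}=\sum_{i\in\bi}C_{ij},\quad c^m_{\bi\bj}=\sum_{i\in\bi}c^m_{ij},\quad f_{\bi\bj}=\prod_{i\in\bi}f_{ij},\quad g_{\bi\bj}=\prod_{i\in\bi}g_{ij}.
\end{equation}

\begin{defi}
The algebras $\Uinf$ (for $I=\ZZ$) and $\Utor$ (for $I=I_n$) have generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,m}$ $(i\in I,\ r\in\ZZ,\ m\in\ZZ-\{0\})$. The $k_i^{\pm1}$ and the $h_{i,m}$ commute with each other. In terms of $\delta(u)=\sum_{r\in\ZZ}u^r$ and
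$$x_i^\pm(u)=\sum_{r\in\ZZ}x^\pm_{i,r}u^{-r},\qquad\psi_i^\pm(u)=k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m\geq1}h_{i,\pm m}u^{\mp m}\Big),$$
the other relations are
\begin{gather}
k_ix_j^\pm(w)k_i^{-1}=q^{\pm C_{ij}}x_j^\pm(w),\qquad[h_{i,m},x_j^\pm(w)]=\pm\frac{c_{ij}^m}{m}\,w^mx_j^\pm(w),\tag{R1}\\
[x_i^+(u),x_j^-(w)]=\delta_{i,j}\,\delta(u/w)\,\frac{\psi_i^+(u)-\psi_i^-(u)}{q-q^{-1}},\tag{R2}\\
\begin{aligned}
g_{ij}(u,w)\,x_i^+(u)x_j^+(w)&=f_{ij}(u,w)\,x_j^+(w)x_i^+(u),\\
f_{ij}(u,w)\,x_i^-(u)x_j^-(w)&=g_{ij}(u,w)\,x_j^-(w)x_i^-(u),
\end{aligned}\tag{R3}
\end{gather}
and, for $i\neq j$ and $s=1-C_{ij}$,
\begin{equation}
\operatorname*{Sym}_{u_1,\dots,u_s}\ \sum_{t=0}^s(-1)^t\begin{bmatrix}s\\t\end{bmatrix}_qx_i^\pm(u_1)\cdots x_i^\pm(u_t)\,x_j^\pm(w)\,x_i^\pm(u_{t+1})\cdots x_i^\pm(u_s)=0.\tag{R4}
\end{equation}
\end{defi}

These are the algebras of \cite{H11} with trivial central charge; our variable $u$ is the inverse of the variable $z$ used there. For $n=1$ only (R1) and (R2) are spelled out in \cite{H11}, because the remaining relations do not affect the simple objects of $\Oint$. Our modules will satisfy all four.

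For $J\subset I$ let $\hat{\U}_J$ be the subalgebra generated by the generators with index in $J$, and let $\hat{\U}_i=\hat{\U}_{\{i\}}$. Let $\cH\subset\Uinf$ be the commutative subalgebra generated by the $k_i^{\pm1}$ and the $h_{i,m}$.

\subsection{Representations and $q$--characters}
All modules are of type 1: the $k_i$ are simultaneously diagonalizable with eigenvalues in $q^\ZZ$. A module is \emph{integrable} if the $x^\pm_{i,0}$ are locally nilpotent. Following \cite{M1}, we call it \emph{$\ell$-integrable} if it is the sum of its $\ell$-weight spaces and each $\hat{\U}_i$ acts locally finitely; such a module is integrable.

Here, for a Laurent monomial $m=\prod_{i,a}Y_{i,a}^{e_{i,a}}$, the \emph{$\ell$-weight space} $V_m$ is the common generalized eigenspace on which the eigenvalues of the $\psi_i^+(u)$ and $\psi_i^-(u)$ are the expansions at $\infty$ and $0$ of
\begin{equation}\label{eigen}
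\prod_{a\in\CC^*}\Big(\frac{qu-a}{u-qa}\Big)^{e_{i,a}}.
\end{equation}
If $V=\bigoplus_mV_m$ with all $V_m$ finite-dimensional, its $q$--character is $\chi_q(V)=\sum_m\dim(V_m)\,m$. We write $\chi_{q,n}$ in the toroidal case. For a $\Uinf$-module $V=\bigoplus_mV_m$, we say that $\phi_n(\chi_q(V))$ is \emph{well-defined} if $\sum_{\phi_n(m)=\bm}\dim V_m$ is finite for every monomial $\bm$.

For $i\in I$ and $a\in\CC^*$ set $A_{i,a}=Y_{i,aq^{-1}}Y_{i,aq}Y_{i-1,a}^{-1}Y_{i+1,a}^{-1}$, so that $\phi_n(A_{i,a})=A_{\bi,a}$. The $A_{\bi,a}$ are multiplicatively independent. Indeed, in a non-trivial product take a factor $A_{\bi,a}^e$, $e\neq0$, such that no parameter $aq^t$ with $t>0$ occurs; then $Y_{\bi,aq}$ has exponent $e$.

We use the following description of the simple objects of the category $\Oint$ of $\Uinf$ \cite[Section 3.2]{H11}. They are the simple $\ell$-highest weight modules $V(m)$ with $m$ a dominant monomial. If $v$ is the $\ell$-highest weight vector, then $V(m)$ is the union of the finite-dimensional spaces $\hat{\U}_{[-t,t]}\cdot v$.

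\subsection{Admissible modules}

\begin{defi}\label{defadm}
A $\Uinf$-module $V$ is admissible if for every $v\in V$
\begin{enumerate}
\item[(A1)] $\hat{\U}_i\cdot v$ is finite-dimensional for all $i\in\ZZ$,
\item[(A2)] $x_i^+(u)v=x_i^-(u)v=0$ for all but finitely many $i\in\ZZ$.
\end{enumerate}
\end{defi}

The vectors satisfying (A2) form a submodule, since $\hat{\U}_i$ and $\hat{\U}_j$ commute for $|i-j|>1$. Subquotients of admissible modules are admissible.

Let $V$ be admissible. By (R2), $\psi_i^\pm(u)v=v$ for almost all $i$, so $\cH\cdot v$ is finite-dimensional. By \cite{FR}, the eigenvalues of $\psi_i^\pm(u)$ on a finite-dimensional $\hat{\U}_i$-module have the form (\ref{eigen}). Hence $V=\bigoplus_mV_m$. If $V$ is finitely generated, it is generated by a finite-dimensional $\cH$-stable subspace.

\subsection{Finitely supported series}\label{series}
Let $\xi(u_1,\dots,u_k)$ be a formal series in the $u_s^{\pm1}$ with coefficients in a vector space. We say that $\xi$ is \emph{finitely supported} if for each $s$ it is killed by a product of factors $u_s-a$, with $a$ non-zero scalars. Its coefficients then span a finite-dimensional space. It is uniquely a finite sum of \emph{components} $\xi_{\mathbf a}$, where $\xi_{\mathbf a}$ is killed by a power of each $u_s-a_s$. By the Chinese remainder theorem each component is a polynomial multiple of $\xi$.

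The \emph{support} of $\xi$ is the set of points $\mathbf a$ with $\xi_{\mathbf a}\neq0$. A polynomial which kills $\xi$ vanishes on the support. One can multiply $\xi$ by any rational function which is regular on the support. We also note that any series killed by $u_1-u_2$ is symmetric in $u_1,u_2$.

For a rational function $F(u)$ regular at $0$ and $\infty$, let $[F]$ be its expansion at $\infty$ minus its expansion at $0$. The coefficient of $u^{-r}$ in $[F]$ is the sum of the residues of $F(u)u^{r-1}du$ at the poles of $F$. So $[F]$ is supported on these poles, and
\begin{equation}\label{leibniz}
[FF']=F'[F]+F[F']\quad\text{if $F$ and $F'$ have no common pole.}
\end{equation}

Let $M$ be a finite-dimensional $\hat{\U}_i$-module. The Laurent polynomials $\sum p_ru^r$ such that $\sum p_rx^\pm_{i,r}$ vanishes on $M$ form a non-zero ideal, by (R1). So the $x_i^\pm(u)$ are finitely supported on $M$. By (R2), so is $\psi_i^+(u)-\psi_i^-(u)$. Hence the $\psi_i^\pm(u)$ are the expansions of a single invertible rational function $\psi_i(u)$ with values in $\operatorname{End}(M)$ (see also \cite{GTL}).

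Consequently, in an admissible module all the series $x^\pm_{i_k}(u_k)\cdots x^\pm_{i_1}(u_1)v$ are finitely supported, and (R1) reads
\begin{equation}\label{psix}
\psi_i(u)x_j^\pm(w)=G_{ij}(u,w)^{\pm1}x_j^\pm(w)\psi_i(u),\qquad G_{ij}=f_{ij}/g_{ij}.
\end{equation}
In particular, for $v\in V_m$ the component of $x_j^\pm(w)v$ at $a$ has its coefficients in $V_{mA_{j,a}^{\pm1}}$.

\section{Spectral parameters in admissible modules}

Throughout this section $V$ is an admissible module. We first compare the spectral parameters which occur at a node with those at its two neighbours. We then bound the number of times a given parameter can occur in a product of raising operators, or of lowering operators.

\subsection{A divisibility property}

\begin{prop}\label{div}
Fix $v\in V$, $i\in\ZZ$ and a sign $\pm$. Let $P\in\CC[u]$ be such that $P(u)x_i^\pm(u)$ vanishes on $\hat{\U}_i\cdot v$. If $(a_1,\dots,a_l)$ belongs to the support of $x^\pm_{i_l}(w_l)\cdots x^\pm_{i_1}(w_1)v$, then
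$$\prod_{s\,:\,i_s=i}(u-a_s)\quad\text{divides}\quad P(u)\prod_{s\,:\,|i_s-i|=1}(u-q^{\mp1}a_s).$$
\end{prop}

The proof uses only (R3) and (R4), whose two versions are exchanged by $q\mapsto q^{-1}$. So we treat the sign $+$ and write $x_j$ for $x_j^+$.

Let $\xi$ be a finitely supported series with coefficients in $V$. Let $Q(u)$ be a polynomial in $u$ whose coefficients are polynomials in the variables of $\xi$. We say that $Q$ \emph{controls} $\xi$ if
$$Q(u)\,x_i(u)x_i(u_1)\cdots x_i(u_k)\,\xi=0\quad\text{for all }k\geq0,$$
where $u,u_1,\dots,u_k$ are new variables. In that case $Q$ also controls $x_i(t)\xi$.

\begin{lem}\label{control}
If $Q$ controls $\xi$, then $x_j(w)\xi$ is controlled by
\begin{enumerate}
\item[(i)] $Q(u)$ if $|i-j|>1$,
\item[(ii)] $R=(u-q^{-1}w)Q(u)$ if $|i-j|=1$,
\item[(iii)] $Q'=\dfrac{Q(u)-Q(w)}{u-w}$ if $j=i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $x_i$ and $x_j$ commute.

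(ii) We show that $R$ kills $x_i(u)x_i(u_1)\cdots x_i(u_k)x_j(w)\xi$ by induction on $k$, simultaneously for all $\xi$ controlled by $Q$. For $k=0$, (R3) gives
$$R\,x_i(u)x_j(w)\xi=(q^{-1}u-w)\,x_j(w)\,Q(u)x_i(u)\xi=0.$$

For $k=1$, (R4) expresses $x_i(u)x_i(u_1)x_j(w)\xi$ through the five other orderings of the three currents. In three of them $x_i(u)$ is to the right of $x_j(w)$, and they are killed by $Q(u)$. In the other two $x_i(u)$ is immediately to the left of $x_j(w)$. They are killed by $R$, by the case $k=0$ for $\xi$ and for $x_i(u_1)\xi$.

For $k\geq2$ put
$$\theta(s,t)=R\,x_i(u)x_i(u_1)\cdots x_i(u_{k-2})\,x_i(s)x_i(t)x_j(w)\,\xi.$$
By induction this expression becomes zero if $x_j(w)$ is moved one or two places to the left. Therefore (R4) gives $\theta(s,t)=-\theta(t,s)$, and (R3) gives $(t-q^{-1}w)\theta(s,t)=0$. Exchanging $s$ and $t$, we also get $(s-q^{-1}w)\theta(s,t)=0$. So $\theta$ is killed by $s-t$. It is then both symmetric and antisymmetric in $s,t$, hence zero.

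(iii) Put $\theta=Q'\,x_i(u)x_i(u_1)\cdots x_i(u_k)x_i(w)\xi$. Both $Q(u)$ and $Q(w)$ kill $x_i(u)\cdots x_i(w)\xi$, so $(u-w)\theta=0$.

Assume first that $k=0$. Then $\theta$ and $Q'$ are symmetric in $u,w$, and (R3) gives $(u-q^2w)\theta=(q^2u-w)\theta$. Thus $(u+w)\theta=0$, so $2u\theta=0$ and $\theta=0$.

For general $k$, consider the component of $\theta$ at some point. We may assume that $u$ and $w$ have the same value $a$ at this point. By (R3), two adjacent factors $x_i(s)x_i(t)$ can be exchanged in this component, at the cost of the regular function $G_{ii}(s,t)$, unless the value of $s$ is $q^2$ times the value of $t$. Call a factor \emph{low} if the value of its variable lies in $\{aq^{-2},aq^{-4},\dots\}$. The factors $x_i(u)$ and $x_i(w)$ are not low, as $q$ is not a root of unity.

A low factor can be moved to the right past any factor which is not low. So we may move all the low factors to the right of $x_i(w)$. After that, $x_i(u)$ can be moved to the right until it is next to $x_i(w)$. The component is therefore a multiple of a component of $y\,Q'x_i(u)x_i(w)\,y'\xi$, where $y$ and $y'$ are products of currents $x_i$. As $Q$ controls $y'\xi$, this vanishes by the case $k=0$.
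\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
Put $\xi_s=x_{i_s}(w_s)\cdots x_{i_1}(w_1)v$. The polynomial $Q_0=P$ controls $\xi_0=v$, and Lemma \ref{control} produces successively polynomials $Q_s$ which control $\xi_s$. Let $\bar{Q}_s\in\CC[u]$ be the value of $Q_s$ at $(w_1,\dots,w_l)=(a_1,\dots,a_l)$.

If $|i_s-i|>1$ then $\bar{Q}_s=\bar{Q}_{s-1}$. If $|i_s-i|=1$ then $\bar{Q}_s=(u-q^{-1}a_s)\bar{Q}_{s-1}$. If $i_s=i$, then $Q_{s-1}(w_s)$ kills $\xi_s$, hence $\xi_l$. In this case $\bar{Q}_{s-1}(a_s)=0$ and $(u-a_s)\bar{Q}_s=\bar{Q}_{s-1}$. So the quotient of the two polynomials in the statement is the polynomial $\bar{Q}_l$.
\end{proof}

\subsection{Bounds on multiplicities}

\begin{cor}\label{bound}
Let $V_0\subset V$ be a finite-dimensional subspace. There are two functions $B^\pm:\CC^*\to\NN$ such that
\begin{enumerate}
\item[(i)] for $v\in V_0$ and any nodes $i_1,\dots,i_l$, each $a\in\CC^*$ occurs at most $B^\pm(a)$ times as a coordinate of any given point of the support of $x^\pm_{i_l}(w_l)\cdots x^\pm_{i_1}(w_1)v$,
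\item[(ii)] the set $\Sigma=\{a\mid B^+(a)B^-(a)\neq0\}$ is finite.
\end{enumerate}
\end{cor}

\begin{proof}
For each $i$ choose $P_i\neq0$ such that both $P_i(u)x_i^\pm(u)$ vanish on $\hat{\U}_i\cdot V_0$. By (A2) we can take $P_i=1$ for almost all $i$. Let $\kappa(a)$ be the multiplicity of $a$ as a root of $\prod_iP_i$.

Given a point of the support, let $\nu(a)$ be the number of its coordinates equal to $a$. In Proposition \ref{div}, compare the multiplicities of the root $a$ and sum over $i$. This gives
$$\nu(a)\leq\kappa(a)+2\nu(aq^{\pm1}).$$
The functions $\nu$ and $\kappa$ have finite support and $q$ is not a root of unity. So by iteration
$$\nu(a)\leq B^\pm(a):=\sum_{t\geq0}2^t\kappa(aq^{\pm t})<\infty.$$
If $a\in\Sigma$, then $aq^t$ and $aq^{-t'}$ are roots of $\prod_iP_i$ for some $t,t'\geq0$. These two roots determine $t+t'$, so there are finitely many such $a$.
\end{proof}

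\section{Deformed toroidal action}

Let $V$ be an admissible module, $\KK=\CC(d)$ and $W=V\otimes_\CC\KK$. The first part of this section defines toroidal currents on $W$. The second part shows that they preserve a lattice when $V$ is finitely generated.

\subsection{Folded currents}
Put
$$\tx_i^\pm(u)=x_i^\pm(d^{-i}u),\qquad\tpsi_i(u)=\psi_i(d^{-i}u).$$
On any vector of $W$, the support of $\tx_i^\pm(u)$ and the poles of $\tpsi_i(u)^{\pm1}$ lie in $d^i\CC^*$. These sets are disjoint for different $i$. Put also
$$\tilde{c}^m_{ij}=d^{(i-j)m}c^m_{ij},\quad\tilde{f}_{ij}(u,w)=f_{ij}(u,d^{i-j}w),\quad\tilde{g}_{ij}(u,w)=g_{ij}(u,d^{i-j}w),$$
and $\tilde{G}_{ij}=\tilde{f}_{ij}/\tilde{g}_{ij}$. The rescaled currents satisfy (R2), (R3) and (\ref{psix}) with these structure constants, which depend only on $i-j$. We can thus define $\tilde{c}^m_{\bi\bj}$, $\tilde{f}_{\bi\bj}$, $\tilde{g}_{\bi\bj}$ as in (\ref{const}). Their coefficients lie in $\CC[d^{\pm1}]$, and at $d=1$ they become the structure constants of $\Utor$.

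Set
$$\Psi_i^<(u)=\prod_{p\geq1}\tpsi_{i-pN}(u),\qquad\Psi_i^>(u)=\prod_{p\geq1}\tpsi_{i+pN}(u).$$
On a finite-dimensional $\cH$-stable subspace these products are finite. They are rational functions, regular and invertible on $d^i\CC^*$. They commute with $\hat{\U}_i$ because $N\geq2$. So we can define, on each vector of $W$,
$$E_i(u)=\Psi_i^<(u)\tx_i^+(u),\qquad F_i(u)=\Psi_i^>(u)\tx_i^-(u),$$
$$X^+_{\bi}(u)=\sum_{i\in\bi}E_i(u),\quad X^-_{\bi}(u)=\sum_{i\in\bi}F_i(u),\quad K_{\bi}=\prod_{i\in\bi}k_i,\quad H_{\bi,m}=\sum_{i\in\bi}d^{im}h_{i,m}.$$
The sums are finite on each vector by (A2). The Cartan currents built from $K_{\bi}$ and the $H_{\bi,m}$ are the two expansions of $\Psi_{\bi}(u)=\prod_{i\in\bi}\tpsi_i(u)$.

\begin{prop}\label{action}
The operators $X^\pm_{\bi}(u)$, $K_{\bi}$, $H_{\bi,m}$ satisfy \textup{(R1)}, \textup{(R2)} and \textup{(R3)}, with structure constants $C_{\bi\bj}$, $\tilde{c}^m_{\bi\bj}$, $\tilde{f}_{\bi\bj}$, $\tilde{g}_{\bi\bj}$.
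\end{prop}

\begin{proof}
We have $[H_{\bi,m},\tx_j^\pm(w)]=\pm\frac1m\tilde{c}^m_{\bi\bj}w^m\tx_j^\pm(w)$, and similarly for $K_{\bi}$. Since $\cH$ is commutative, (R1) follows.

Fix $i,j\in\ZZ$ and put
$$\Gamma^<=\prod_{p\geq1}\tilde{G}_{i-pN,j}(u,w),\qquad\Gamma^>=\prod_{p\geq1}\tilde{G}_{i+pN,j}(u,w).$$
These finite products are regular and non-zero on $d^i\CC^*\times d^j\CC^*$, which contains the supports of all the series below. We have
$$\tilde{G}_{j\mp pN,i}(w,u)=\tilde{G}_{i,j\mp pN}(u,w)^{-1}=\tilde{G}_{i\pm pN,j}(u,w)^{-1}.$$
Using this identity and (\ref{psix}), move the Cartan factors to the left. We obtain
\begin{align*}
E_i(u)E_j(w)&=\Gamma^>\,\Psi_i^<(u)\Psi_j^<(w)\,\tx_i^+(u)\tx_j^+(w),\\
E_j(w)E_i(u)&=(\Gamma^<)^{-1}\,\Psi_i^<(u)\Psi_j^<(w)\,\tx_j^+(w)\tx_i^+(u),\\
F_i(u)F_j(w)&=(\Gamma^<)^{-1}\,\Psi_i^>(u)\Psi_j^>(w)\,\tx_i^-(u)\tx_j^-(w),\\
F_j(w)F_i(u)&=\Gamma^>\,\Psi_i^>(u)\Psi_j^>(w)\,\tx_j^-(w)\tx_i^-(u),\\
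[E_i(u),F_j(w)]&=\Gamma^<\,\Psi_i^<(u)\Psi_j^>(w)\,[\tx_i^+(u),\tx_j^-(w)].
\end{align*}
With $\Pi=\prod_{p\geq1}\tilde{g}_{i-pN,j}\tilde{f}_{i+pN,j}$ we have
$$\tilde{g}_{\bi\bj}\,\Gamma^>=\Pi\,\tilde{g}_{ij},\qquad\tilde{f}_{\bi\bj}\,(\Gamma^<)^{-1}=\Pi\,\tilde{f}_{ij}.$$
So the first four formulae and (R3) for the $\tx^\pm$ give
$$\tilde{g}_{\bi\bj}E_i(u)E_j(w)=\tilde{f}_{\bi\bj}E_j(w)E_i(u),\qquad\tilde{f}_{\bi\bj}F_i(u)F_j(w)=\tilde{g}_{\bi\bj}F_j(w)F_i(u).$$
Summing over $i\in\bi$ and $j\in\bj$ proves (R3).

The fifth expression is zero unless $i=j$, and then $\Gamma^<=1$. Therefore
$$[X^+_{\bi}(u),X^-_{\bj}(w)]=\delta_{\bi,\bj}\frac{\delta(u/w)}{q-q^{-1}}\sum_{i\in\bi}\Psi_i^<(u)\Psi_i^>(u)\,[\tpsi_i].$$
By (\ref{leibniz}) the last sum is $[\Psi_{\bi}]$, which proves (R2).
\end{proof}

\subsection{Construction of a lattice}
Let $\cA\subset\KK$ be the ring of rational functions regular at $d=1$. Let $\cH_\cA$ be the $\cA$-algebra of operators generated by the $K_{\bi}^{\pm1}$ and the $H_{\bi,m}$. For a toroidal monomial $\bm$ put
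$$W_{\bm}=\bigoplus_{\phi_n(m)=\bm}V_m\otimes\KK.$$
For $a\in\CC^*$ let $X^\pm_{\bi,a}(u)$ be the sum of the components of $X^\pm_{\bi}(u)$ at the points of $d^\ZZ a$. Thus $X^\pm_{\bi}(u)=\sum_aX^\pm_{\bi,a}(u)$, the sum being finite on each vector. The coefficients of these series are called their \emph{modes}. By Section \ref{series}, the modes of $X^\pm_{\bi,a}$ send $W_{\bm}$ to $W_{\bm A_{\bi,a}^{\pm1}}$.

\begin{lem}\label{local}
Let $y\in W$.
\begin{enumerate}
\item[(i)] The coefficients of $X^\pm_{\bi,a}(u)y$ span a finitely generated $\cA$-module. They are $\cA$-linear combinations of the coefficients of $X^\pm_{\bi}(u)y$.
\item[(ii)] The coefficients of $[X^+_{\bi,a}(u),X^-_{\bj,b}(w)]y$ belong to $\cH_\cA\cdot y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t$ large, $X^\pm_{\bi,a}(u)y$ is killed by $P_a(u)=\prod_{|i|\leq t}(u-d^ia)^t$. This polynomial is monic over $\cA$ and its constant term is a unit, which gives the first assertion. For $a\neq b$ the elements $d^ia-d^jb$ are units of $\cA$, so $P_a$ and $P_b$ are comaximal in $\cA[u]$. By the Chinese remainder theorem, $X^\pm_{\bi,a}(u)y$ is the product of $X^\pm_{\bi}(u)y$ by an element of $\cA[u]$. This proves (i).

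The series in (ii) is the sum of the components of $[X^+_{\bi}(u),X^-_{\bj}(w)]y$ at the points of $d^\ZZ a\times d^\ZZ b$. By the same argument it is the product of the latter series by an element of $\cA[u,w]$. We conclude by (R2).
\end{proof}

Assume now that $V$ is generated by a finite-dimensional $\cH$-stable subspace $V_0$. Let $\cL\subset W$ be the smallest $\cA$-submodule which contains $V_0$ and is stable under the modes of all the $X^\pm_{\bi}$. By Lemma \ref{local} (i), using the modes of the $X^\pm_{\bi,a}$ instead gives the same module. Since $V_0=\bigoplus_m(V_0\cap V_m)$, it follows that $\cL=\bigoplus_{\bm}\cL_{\bm}$ with $\cL_{\bm}=\cL\cap W_{\bm}$. By (R1), $\cL$ is stable under $\cH_\cA$.

\begin{prop}\label{lattice}
For each $\bm$, the $\cA$-module $\cL_{\bm}$ is free of finite rank and spans $W_{\bm}$ over $\KK$.
\end{prop}

\begin{proof}
\emph{Step 1: reordering.} A \emph{label} is a triple $(\pm,\bi,a)$, and a \emph{type} is a finite sequence $\tau=(\tau_1,\dots,\tau_k)$ of labels. Let $\cL(\tau)$ be the $\cA$-span of the vectors $Z_k\cdots Z_1v$, where $v\in V_0$ and $Z_s$ is a mode of the series $X^\pm_{\bi,a}$ with label $\tau_s$. Then $\cL=\sum_\tau\cL(\tau)$. Each $\cL(\tau)$ is finitely generated by Lemma \ref{local} (i), and stable under $\cH_\cA$ by (R1).

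Suppose that two adjacent labels of $\tau$ have opposite signs. Let $\tau'$ and $\tau''$ be obtained by exchanging them and by deleting them, respectively. Lemma \ref{local} (ii) gives $\cL(\tau)\subset\cL(\tau')+\cL(\tau'')$. So for either sign, $\cL(\tau)$ is contained in a sum of modules $\cL(\sigma)$ with two properties: the labels of $\sigma$ form a sub-multiset of those of $\tau$, and the labels of the chosen sign come first in $\sigma$.

\emph{Step 2: bounded types.} Take $B^\pm$ and $\Sigma$ from Corollary \ref{bound}. Say that $\tau$ is \emph{$\pm$-bounded} if for every $a$ it has at most $B^\pm(a)$ labels with sign $\pm$ and parameter $a$.

If the labels of sign $\pm$ come first in $\tau$ and $\cL(\tau)\neq0$, then $\tau$ is $\pm$-bounded. Indeed, move the Cartan factors to the left in $E_{i_l}(u_l)\cdots E_{i_1}(u_1)v$, as in the proof of Proposition \ref{action}. We see that $(d^{i_s}a_s)_s$ can belong to its support only if $(a_s)_s$ belongs to the support of $x^+_{i_l}(u_l)\cdots x^+_{i_1}(u_1)v$. The same holds for the $F_i$, and Corollary \ref{bound} (i) applies.

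Now use Step 1 twice. Putting the negative labels first shows that $\cL$ is the sum of the $\cL(\tau)$ with $\tau$ $-$-bounded. In each such $\tau$ we then put the positive labels first. This adds no label, so the resulting types are still $-$-bounded, and those which contribute are also $+$-bounded. Thus $\cL$ is the sum of the $\cL(\tau)$ over the types which are bounded for both signs.

\emph{Step 3: finite generation.} Let $\tau$ be such a type, and let $\nu^\pm_{\bi,a}$ be the multiplicity of $(\pm,\bi,a)$ in $\tau$. It contributes to $\cL_{\bm}$ only if
$$\bm=\phi_n(m_0)\prod_{\bi,a}A_{\bi,a}^{\nu^+_{\bi,a}-\nu^-_{\bi,a}}$$
for one of the finitely many $\ell$-weights $m_0$ of $V_0$. As the $A_{\bi,a}$ are independent, $\bm$ and $m_0$ determine the differences $\nu^+_{\bi,a}-\nu^-_{\bi,a}$. For $a\notin\Sigma$ one of the two terms is zero, so both are determined. For $a$ in the finite set $\Sigma$ both are bounded. Hence finitely many of these types contribute, and $\cL_{\bm}$ is finitely generated. It is torsion-free over the principal ring $\cA$, hence free.

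\emph{Step 4: $\KK\cL=W$.} The space $\KK\cL$ is stable under the modes of the $X^\pm_{\bi}$. The summands $E_i$ of $X^+_{\bi}$ have disjoint supports, so $\KK\cL$ is stable under the modes of each $E_i$. The same holds for the $F_i$.

Let $V_k$ be the span of the vectors obtained from $V_0$ by applying at most $k$ generators $x^\pm_{i,r}$. It is $\cH$-stable, and $V=\bigcup_kV_k$. Assume that $V_k\subset\KK\cL$ and let $v\in V_k$. Write $\Psi_i^<(u)^{-1}v=\sum_\alpha c_\alpha(u)v_\alpha$, with $v_\alpha\in V_k$ and $c_\alpha\in\KK(u)$ regular on $d^i\CC^*$. Then
$$\tx_i^+(u)v=\sum_\alpha c_\alpha(u)E_i(u)v_\alpha$$
has its coefficients in $\KK\cL$. The same argument applies to $\tx_i^-(u)v$. So $V_{k+1}\subset\KK\cL$, and we conclude by induction.
\end{proof}

\begin{rem}
If $V_0$ is spanned by an $\ell$-highest weight vector, Step 1 shows that types with negative labels suffice. Such a type is determined up to order by $\bm$. So the proof of Hernandez's conjecture does not depend on Section 3.
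\end{rem}

\section{Application to quantum toroidal algebras}

We now set $d=1$. This gives the general folding theorem, which we then apply to the category $\Oint$ and to extremal loop weight modules.

\subsection{Specialization}

\begin{thm}\label{main}
Let $n\geq1$ and let $V$ be an admissible $\Uinf$-module.
\begin{enumerate}
\item[(i)] If $V$ is finitely generated, then $\phi_n(\chi_q(V))$ is well-defined.
\item[(ii)] If $\phi_n(\chi_q(V))$ is well-defined, there is an $\ell$-integrable $\Utor$-module $\bar{V}$ such that $\chi_{q,n}(\bar{V})=\phi_n(\chi_q(V))$.
\item[(iii)] If moreover $\hat{\U}_J$ acts locally finitely on $V$ for all finite intervals $J\subset\ZZ$, one can choose $\bar{V}$ so that $\hat{\U}_{\bar{J}}$ acts locally finitely on it for all proper subsets $\bar{J}\subset I_n$.
\end{enumerate}
\end{thm}

The Serre relations will come from the following known principle (compare \cite{GTL,KMPY}). We include the proof.

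\begin{lem}\label{serre}
Consider operators of type 1 on a vector space which satisfy the relations of $\Utor$, except possibly \textup{(R4)}. Assume that for each $i\in I_n$ the operators with index $i$ generate an algebra acting locally finitely. Then \textup{(R4)} holds.
\end{lem}

\begin{proof}
Fix $i\neq j$ and put $e=x^+_{i,0}$, $f=x^-_{i,0}$, $k=k_i$. The space is a direct sum of finite-dimensional modules for the corresponding $\U_q(sl_2)$. For two summands $M$ and $M'$, the space $\operatorname{Hom}(M,M')$ is a finite-dimensional module via
$$(\ad e)y=ey-kyk^{-1}e,\qquad(\ad f)y=(fy-yf)k,\qquad(\ad k)y=kyk^{-1}.$$
By (R1) and (R2), the component of $x^+_{j,r}$ in this space has weight $C_{ij}$ and is killed by $\ad f$. So it is killed by $(\ad e)^s$, where $s=1-C_{ij}$.

Let $S(u_1,\dots,u_s,w)$ be the series in (R4), with sign $+$, before symmetrization. Let $\mathcal{P}$ be the space of $p\in\CC[u_1^{\pm1},\dots,u_s^{\pm1}]$ such that $p\,w^rS$ has zero constant term for all $r\in\ZZ$. We have just shown that $1\in\mathcal{P}$. The commutator with $mh_{i,m}$ multiplies $S$ by
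$$[2m]_q(u_1^m+\dots+u_s^m)+c^m_{ij}w^m.$$
Hence $\mathcal{P}$ is stable under multiplication by all the power sums, and contains all the symmetric Laurent polynomials. This is (R4) for the sign $+$. The other sign is obtained by exchanging the roles of $e$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $V$ is finitely generated. Choose $V_0$ and $\cL$ as in Section 4. By Proposition \ref{lattice},
\begin{equation}\label{rank}
\sum_{\phi_n(m)=\bm}\dim V_m=\dim_\KK W_{\bm}=\operatorname{rank}_\cA\cL_{\bm}<\infty,
\end{equation}
which proves (i). Put $\bar{V}=\cL/(d-1)\cL$. By Proposition \ref{action}, the operators induced on $\bar{V}$ satisfy the relations (R1), (R2), (R3) of $\Utor$.

For $m=\prod Y_{i,a}^{e_{i,a}}$, the only eigenvalue of $\Psi_{\bi}(u)$ on $V_m\otimes\KK$ is
$$\prod_{i\in\bi}\prod_a\Big(\frac{qu-d^ia}{u-qd^ia}\Big)^{e_{i,a}}.$$
Its two expansions have coefficients in $\CC[d^{\pm1}]$. At $d=1$ it becomes the function (\ref{eigen}) attached to $\phi_n(m)$. Reduce modulo $d-1$ the characteristic polynomials of the modes of $\Psi_{\bi}$ on the free module $\cL_{\bm}$. This shows that $\cL_{\bm}/(d-1)\cL_{\bm}$ is the $\ell$-weight space $\bar{V}_{\bm}$. Moreover $K_{\bi}$ acts on it by a scalar in $q^\ZZ$. So (\ref{rank}) gives the equality of $q$--characters.

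Let $y\in\cL$ and $\bi\in I_n$. The algebras $\hat{\U}_i$ with $i\in\bi$ commute with each other and act locally finitely. Almost all of them act trivially on $y$. So together they generate from $y$ a finite-dimensional $\KK$-subspace $M$, which is stable under $K_{\bi}^{\pm1}$, the $H_{\bi,m}$ and the modes of $X^\pm_{\bi}$. It lies in a finite sum of spaces $W_{\bm}$, so $M\cap\cL$ is finitely generated over $\cA$ and its image in $\bar{V}$ is finite-dimensional. By Lemma \ref{serre}, $\bar{V}$ is an $\ell$-integrable $\Utor$-module. This proves (ii).

The preimage in $\ZZ$ of a proper subset $\bar{J}\subset I_n$ is a union of pairwise non-adjacent finite intervals $J$. The previous paragraph, with the $\hat{\U}_J$ in place of the $\hat{\U}_i$, proves (iii).

Finally let $V$ be any admissible module for which $\phi_n(\chi_q(V))$ is well-defined. A well-ordered generating family gives a filtration of $V$, indexed by an ordinal, whose successive quotients $V^\alpha$ are cyclic and admissible. We have $\dim V_m=\sum_\alpha\dim V^\alpha_m$ for all $m$. We take for $\bar{V}$ the direct sum of the modules attached to the $V^\alpha$.
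\end{proof}

\subsection{The category $\Oint$}

\begin{thm}\label{thmO}
Hernandez's conjecture holds for all $n\geq1$. More precisely, for every dominant monomial $m$, $\phi_n(\chi_q(V(m)))$ is the $q$--character of a $\Utor$-module in $\Oint$ of $\ell$-highest weight $\phi_n(m)$.
\end{thm}

\begin{proof}
The module $V(m)$ satisfies (A1) by Section 2.2. Let $v$ be its $\ell$-highest weight vector. If no $Y_{i,a}$ occurs in $m$, then by (R2) each $x^-_{i,r}v$ is killed by all the raising operators, so it is zero by simplicity. Thus $v$ satisfies (A2), and $V(m)$ is admissible.

Apply the construction with $V_0=\CC v$. The image of $v$ generates $\bar{V}$, is killed by the $X^+_{\bi}(u)$, and has $\ell$-weight $\phi_n(m)$. So $\bar{V}$ is an $\ell$-highest weight module. It is graded by the affine root lattice, the $\ell$-weight space of $\phi_n(m)\prod A_{\bi,a}^{-\nu_{\bi,a}}$ having degree $-\sum\nu_{\bi,a}\alpha_{\bi}$. Each homogeneous component is spanned by the coefficients of finitely many finitely supported series $X^-_{\bi_l}(u_l)\cdots X^-_{\bi_1}(u_1)v$. So it is finite-dimensional, and $\bar{V}$ belongs to $\Oint$.
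\end{proof}

\begin{cor}
The $q$--character of the simple $\Utor$-module of $\ell$-highest weight $\phi_n(m)$ is bounded above, coefficient by coefficient, by $\phi_n(\chi_q(V(m)))$.
\end{cor}

\begin{proof}
This simple module is a quotient of $\bar{V}$.
\end{proof}

\begin{rem}
Silberberg \cite{S} conjectures that the simple $\U_q(sl_{2r}^{tor})$-module which is denoted there by $L(\overline{m_{1,2r}})$ is imaginary, and shows that this is implied by Hernandez's conjecture. It therefore follows from Theorem \ref{thmO}.
\end{rem}

\subsection{Extremal loop weight modules}
We recall the definition from \cite{M2}. An integrable $\Uinf$-module $V$ is an \emph{extremal loop weight module} of $\ell$-weight $m$ if it satisfies two conditions:
\begin{itemize}
\item[-] it is generated by a vector $v\in V_m$ which is extremal, in the sense of \cite{K}, for the subalgebra generated by the $x^\pm_{i,0}$ and the $k_i^{\pm1}$;
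\item[-] $\hat{\U}_J$ acts locally finitely on it for every finite interval $J$.
\end{itemize}
From extremality we need only that, for each $i$, $v$ is killed by $x^+_{i,0}$ or by $x^-_{i,0}$.

\begin{thm}\label{thmext}
Let $V$ be an extremal loop weight module of $\ell$-weight $m$ with $\dim V_m<\infty$. For every $n\geq1$, $\phi_n(\chi_q(V))$ is well-defined and is the $q$--character of a cyclic or finitely generated $\ell$-integrable $\Utor$-module. On this module $\hat{\U}_{\bar{J}}$ acts locally finitely for all proper subsets $\bar{J}\subset I_n$.
\end{thm}

\begin{proof}
The module $\bar{V}$ constructed above is generated by the image of $V_0$. So by Theorem \ref{main} it suffices to show that the generator $v$ satisfies (A2). For almost all $i$ we have $k_iv=v$. Extremality and integrability then give $x^+_{i,0}v=x^-_{i,0}v=0$.

For $\epsilon=\pm1$ let $\mathfrak{h}_\epsilon$ be the span of the $h_{j,\epsilon}$, $j\in\ZZ$. By (R1) we have
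$$[h,x^\pm_{i,r}]=\pm\lambda_i(h)x^\pm_{i,r+\epsilon}\quad(h\in\mathfrak{h}_\epsilon),\qquad\text{where }\lambda_i(h_{j,\epsilon})=[C_{ij}]_q.$$
The linear forms $\lambda_i$ are independent: evaluate a relation whose largest index is $i$ at $h_{i+1,\epsilon}$. The annihilator of $v$ in $\mathfrak{h}_\epsilon$ has finite codimension because $\dim V_m<\infty$. So only finitely many $\lambda_i$ vanish on it.

For any other $i$, choose $h\in\mathfrak{h}_\epsilon$ with $hv=0$ and $\lambda_i(h)=1$. Then $x^\pm_{i,r+\epsilon}v=\pm hx^\pm_{i,r}v$. Starting from $r=0$ and using both values of $\epsilon$, we get $x_i^\pm(u)v=0$ for almost all $i$.
\end{proof}

Let $\mathcal{T}_{\ell\times k}$ be the set of semi-standard tableaux with $\ell$ rows, $k$ columns and entries in $\ZZ$. For $a\in\CC^*$ and $T\in\mathcal{T}_{\ell\times k}$ put
$$\boxed{j}_{\,a}=Y_{j-1,aq^j}^{-1}Y_{j,aq^{j-1}},\qquad m_T=\prod_{1\leq i\leq\ell,\ 1\leq j\leq k}\boxed{T_{i,j}}_{\,aq^{\ell-1+2(j-i)}}.$$
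By \cite[Sections 3.3 and 4.3]{M2}, $\sum_Tm_T$ is the $q$--character of a thin extremal loop weight module of $\Uinf$. For $k=1$ this module is $V(Y_{\ell,a}Y_{0,aq^\ell}^{-1})$. Theorem \ref{thmext} gives the following extension of \cite[Theorem 5.3]{M2}.

\begin{cor}\label{cortab}
For all $n,\ell,k\geq1$ and $a\in\CC^*$, the sum $\sum_{T\in\mathcal{T}_{\ell\times k}}\phi_n(m_T)$ is the $q$--character of an $\ell$-integrable representation of $\Utor$.
\end{cor}

\begin{rem}
Outside the range (\ref{range}) these representations are not thin, already for $k=1$. Let $T=(2<4<\dots<2\ell)$, and let $T_p$ be obtained from $T$ by replacing $2p$ with $2p+1$. Then $m_{T_p}=m_TA_{2p,aq^{\ell+1}}^{-1}$. Two of these monomials have the same image under $\phi_n$ if and only if $n+1$ divides $2(p-p')$ for some $1\leq p'<p\leq\ell$. This happens exactly when (\ref{range}) fails.
\end{rem}

\begin{rem}
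Finite generation cannot be omitted in Theorem \ref{main} (i), as the module $\bigoplus_{p\in\ZZ}V(Y_{pN,1})$ shows. We do not decide whether (ii) remains true for integrable modules which do not satisfy \textup{(A2)}. Nor do we claim that $\bar{V}$ is simple, or that the folding of an extremal vector is extremal; for the latter question see \cite[Theorem 5.4 and Remark 5.5]{M2}.
\end{rem}

\end{document}
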